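\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Equations and syzygies of toric varieties]{The number of equations and syzygies\\ of a projective toric variety}
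\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D02, 13F65, 14M25, 52C07.}
\keywords{Toric ideal, Markov basis, Graver basis, Betti number, normalized volume.}

\begin{abstract}
We determine the largest number of minimal generators of a homogeneous toric ideal of codimension $c$ and degree $D$, for every $c$ and all sufficiently large $D$, and we classify the ideals that attain it. We also show that in fixed codimension the total Betti number grows polynomially in $D$, with an optimal exponent that is exponential in $c$.
\end{abstract}
\maketitle

\parskip=1ex
\parindent0pt

\section*{Introduction}

Let $S=\kk[x_1,\dots,x_n]$ be a polynomial ring over a field, with homogeneous maximal ideal $\mm$. Let $A\in\ZZ^{d\times n}$ be a matrix whose columns generate $\ZZ^d$ and whose row span contains $(1,\dots,1)$. Write $L:=\ker_\ZZ A$, and write $u=u^+-u^-$ for the decomposition of $u\in\ZZ^n$ into its positive and negative parts. The \emph{toric ideal}
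\[
I_A:=\langle x^{u^+}-x^{u^-}\mid u\in L\rangle\subseteq S
\]
is a homogeneous prime of codimension $c:=n-d$. It defines a projective toric variety $X_A\subseteq\PP^{n-1}$, not necessarily normal, whose degree $D$ is the normalized volume of the convex hull of the columns of $A$. Set
\[
\beta_i(A):=\dim_\kk\operatorname{Tor}^S_i(S/I_A,\kk)
\quad\text{and}\quad
\mu(A):=\beta_1(A).
\]
Thus $\mu(A)$ is the number of minimal generators of $I_A$, or equivalently the size of a minimal Markov basis of $A$.

How many equations can a variety of given degree and codimension require? For Cohen--Macaulay ideals, Elias, Robbiano, and Valla \cite{ERV} found the sharp bound, which has order $D^{1-1/c}$ for fixed $c$. Much less is known without a hypothesis on depth. Caviglia, Chardin, McCullough, Peeva, and Varbaro \cite{CCMPV} proved that the Betti numbers of a nondegenerate prime over an algebraically closed field are bounded by some function of its degree. The examples of McCullough and Peeva \cite{MP} show that resolutions of primes can nevertheless be very large. For toric ideals, Caviglia and Hilmer \cite{CH} recently gave explicit bounds on regularity and projective dimension in terms of $D$ alone.

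We are concerned with the toric case of the question above. In codimension two, Peeva and Sturmfels \cite{PS} constructed the minimal free resolution of $I_A$, and there are ideals with $\mu(A)=D$ \cite[Examples~2.6 and~4.4]{Stu97}. In higher codimension, Sturmfels proved that $I_A$ is generated by binomials of degree at most $cD$ \cite[Lemma~4.6]{Stu97}. A vector of $L$ is determined by $c$ suitable coordinates, so this gives $\mu(A)\le(2cD+1)^c$. To our knowledge, the correct order of growth was not known for any $c\geq3$.

Here we prove that, once $D$ is large in terms of $c$,
\begin{equation}\label{eqn:main}
\mu(A)\le\binom{D-1}{c-1}+\binom c2,
\end{equation}
in any number of variables. The bound is attained for every $D>c$. For large $D$, the varieties that attain it are divisors on cones over the Segre variety $\PP^1\times\PP^{c-1}$. Our threshold for $D$ is not explicit, and we do not prove \eqref{eqn:main} below it. Higher syzygies behave quite differently from generators: the total Betti number is also polynomial in $D$, but the best exponent is $2^{c+O(\log c)}$.

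The proof of \eqref{eqn:main} has two steps. First, in the coordinates of a reduced basis of $L$, all but $o(D^{c-1})$ generators lie, up to sign, on two parallel hyperplanes. Second, the generators on the relevant hyperplane are counted by volumes of chambers of a hyperplane arrangement. We bound these volumes by distinct terms in a multinomial expansion whose sum is at most $D^{c-1}/(c-1)!$.

\subsection*{Outline}
We collect the facts that we need about toric ideals in \S\ref{sec:background}, and we describe the extremal examples in \S\ref{sec:scrolls}. The lattice point count occupies \S\ref{sec:primitive}. We prove \eqref{eqn:main} in \S\ref{sec:generators} and treat higher syzygies in \S\ref{sec:syzygies}.

\section{Toric ideals and Gale vectors}\label{sec:background}

This section fixes notation and records four known results. We take $0\in\NN$. Since $\mu(A)=1$ when $c=1$, we assume throughout that $c\ge2$, and we set $r:=c-1$. The lattices $L$ that occur are exactly the saturated sublattices of $\ZZ^n$ on which the coordinate sum vanishes. The degree of $x^{u^+}-x^{u^-}$ is
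\[
|u|:=\tfrac12\textstyle\sum_i|u_i|,
\]
which defines a norm on $L_\RR:=L\otimes\RR$.

A nonzero $u\in L$ is \emph{primitive} if no $v\in L\smallsetminus\{0,u\}$ satisfies $v^+\le u^+$ and $v^-\le u^-$. The primitive vectors form the \emph{Graver basis} of $A$, and they generate $L$.

\begin{theorem}{\cite[Proposition~3.1 and Lemma~4.6]{Stu97}}\label{thm:graver}
Each element of a reduced Gr\"obner basis of $I_A$ has the form $x^{u^+}-x^{u^-}$ with $u$ primitive. Each primitive $u$ satisfies $|u|\le cD$. \qed
\end{theorem}

The \emph{Gale vectors} of $A$ are the functionals $b_1,\dots,b_n\in L^*:=\operatorname{Hom}(L,\ZZ)$ given by $b_i(u)=u_i$. They generate $L^*$, and their sum is zero. For a subset $\tau\subseteq\{1,\dots,n\}$, write $b_\tau:=(b_i)_{i\in\tau}$.

\begin{theorem}{\cite[Theorem~1.4]{Stu97}, \cite[\S5.4]{DRS}}\label{thm:degree}
If $w\in L^*_\RR$ is not in the span of fewer than $c$ Gale vectors, then
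\[
D=\sum_\tau|\det b_\tau|,
\]
where $\tau$ runs over the $c$-subsets such that $w$ lies in the cone generated by $b_\tau$. \qed
\end{theorem}

Indeed, the complements of these subsets are the maximal simplices of a regular triangulation of $A$, and complementary maximal minors of $A$ and of its Gale dual agree up to sign. Expanding the determinants shows that any basis $v_1,\dots,v_c$ of $L$ satisfies
\begin{equation}\label{eqn:bezout}
D\le 2^c\,|v_1|\cdots|v_c|.
\end{equation}

Grade $S$ by $\deg(x^u)=Au$. For $\alpha\in\ZZ^d$, let $\Delta_\alpha$ be the simplicial complex generated by the supports of the monomials of degree $\alpha$.

\begin{theorem}{\cite[Theorem~9.2]{MS}}\label{thm:betti}
For $i\ge1$, the degree $\alpha$ part of $\operatorname{Tor}_i^S(S/I_A,\kk)$ has the same dimension as $\widetilde H_{i-1}(\Delta_\alpha;\kk)$. \qed
\end{theorem}

\begin{theorem}{\cite[Theorem~2.3]{PS}}\label{thm:pd}
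If $i\ge2^c$, then $\beta_i(A)=0$. \qed
\end{theorem}

\section{Toric divisors on Segre scrolls}\label{sec:scrolls}

We say that $A$ is of \emph{scroll type} if, after permuting coordinates, $\ZZ^n=\ZZ^c\times\ZZ^c\times\ZZ^{n-2c}$ and
\begin{equation}\label{eqn:scroll}
L=L_0\oplus\ZZ v,\qquad L_0=\{(y,-y,0)\mid y\in\ZZ^c,\ \textstyle\sum_iy_i=0\},\qquad v=(v',-v'',v''')
\end{equation}
with $v',v''\in\NN^c$. In this situation, we name the three groups of variables $p$, $q$, and $z$, and we set
\[
\ell:=\sum_{i=1}^c\min(v'_i,v''_i)\quad\text{and}\quad h:=|v|-\ell\ge0.
\]
The ideal of $L_0$ is generated by the minors $p_iq_j-p_jq_i$, so $X_A$ is a divisor on a cone over $\PP^1\times\PP^{c-1}$. The next lemma is a toric instance of the classical description of divisors on scrolls (see \cite{Sch}). We include the short proof.

\begin{lemma}\label{lem:scroll}
If $A$ is of scroll type and $D>c$, then $h\ge1$, $D=ch+\ell$, and
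\[
\mu(A)=\binom{\ell+c-1}{c-1}+\binom c2.
\]
In particular, \eqref{eqn:main} holds for $A$, with equality if and only if $h=1$.
\end{lemma}

\begin{proof}
Let $T:=\kk[\sigma,\tau,y_1,\dots,y_c,z]$. Give $\sigma$ and $\tau$ weight $1$ and degree $0$, each $y_i$ weight $-1$ and degree $1$, and each $z_j$ weight $0$ and degree $1$. Write $T_j$ for the part of weight $j$. The map $\varphi\colon S\to T$ with
\[
p_i\mapsto\sigma y_i,\qquad q_i\mapsto\tau y_i,\qquad z_j\mapsto z_j
\]
has image $T_0$, and its kernel is generated by the $\binom c2$ minors.

The greatest common divisor of $\varphi(x^{v^+})$ and $\varphi(x^{v^-})$ is a monomial of degree $\ell$ in $y$. Dividing by it leaves coprime monomials $m_1,m_2$ of weight $\ell$ and degree $h$. Set $g:=m_1-m_2$. By \eqref{eqn:scroll}, $\varphi(I_A)$ is spanned by the differences of two monomials of $T_0$ whose ratio is a power of $m_1/m_2$. Up to sign, such a difference has the form $m(m_1^j-m_2^j)$ with $j\geq0$. It follows that
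\[
\varphi(I_A)=g\,T_{-\ell}.
\]
This ideal of $T_0$ is minimally generated by the $\binom{\ell+c-1}{c-1}$ products of $g$ with monomials of degree $\ell$ in $y$. These products all have degree $h+\ell$.

Let $H_\ell(s)$ be the Hilbert series of $T_{-\ell}$ with respect to degree. Then
\[
(1-s)^{n-2c}H_\ell(s)=\sum_{a\ge\ell}(a-\ell+1)\binom{a+c-1}{c-1}s^a,
\]
which differs by a polynomial from $cs(1-s)^{-c-1}+(1-\ell)(1-s)^{-c}$. The Hilbert series of $S/I_A$ is $H_0(s)-s^hH_\ell(s)$. Multiplying it by $(1-s)^{n-c}$ and letting $s\to1$ gives $D=ch+\ell$.

Since $D>c$, we have $h+\ell\ge2$. Hence $I_A$ contains no linear form and the minors are minimal generators, which gives the formula for $\mu(A)$. Finally, suppose that $h=0$. Then $v'=v''$ and $v'''=0$, so $v\equiv\ell\cdot(e_1,-e_1,0)$ modulo $L_0$. As $L$ is saturated, this forces $\ell=1$ and $D=1$, a contradiction. Thus $h\geq1$ and $\ell\le D-c$, with equality exactly when $h=1$.
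\end{proof}

\begin{example}\label{ex:extremal}
Given $D>c$, take $n=2c+2$, $\ell=D-c$, and $v=(\ell e_1,-\ell e_1,(1,-1))$. The lattice \eqref{eqn:scroll} projects isomorphically onto the coordinates of $p_2,\dots,p_c,z_1$, so it is saturated. Here $h=1$, and
\[
I_A=\langle p_iq_j-p_jq_i\mid i<j\rangle+\langle z_1p^a-z_2q^a\mid a\in\NN^c,\ \textstyle\sum_ia_i=D-c\rangle
\]
has codimension $c$, degree $D$, and exactly $\binom{D-1}{c-1}+\binom c2$ minimal generators.
\end{example}

\section{Counting primitive vectors}\label{sec:primitive}

In this section, all implied constants depend only on $c$. In particular, they do not depend on $n$.

By John's theorem, the norm $|\cdot|$ is within a factor $\sqrt c$ of a Euclidean norm. For that norm, $L$ has a basis whose product of lengths is at most $2^{c(c-1)/4}$ times the covolume of $L$ \cite[Proposition~1.6]{LLL}. The distance from each basis vector to the span of the others is then at least $2^{-c(c-1)/4}$ times its length.

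\begin{notation}\label{not:basis}
Fix such a basis $v_1,\dots,v_c$, ordered so that the numbers $\lambda_j:=|v_j|$ satisfy $1\le\lambda_1\le\dots\le\lambda_c$. Write $u\in L$ as
\[
u=\xi_1v_1+\dots+\xi_rv_r+t\,v_c,
\]
and call $t$ the \emph{level} of $u$. By the choice of basis,
\begin{equation}\label{eqn:coords}
|\xi_j|=O(|u|/\lambda_j)\quad\text{and}\quad|t|=O(|u|/\lambda_c).
\end{equation}
In the dual basis, write $b_i=(a_i,t_i)\in\ZZ^r\times\ZZ$, so that $u_i=a_i\cdot\xi+t_it$.
\end{notation}

\begin{prop}\label{prop:count}
The number of primitive vectors with $|t|\le1$ is $O(D^r/(\lambda_1\cdots\lambda_r))$. The number with $|t|\ge2$ is $O(D^{r-\eta})$, where $\eta:=1/(c^2+c)$. In particular, the Graver basis of $A$ has $O(D^{c-1})$ elements.
\end{prop}

\begin{proof}
Primitive vectors generate $L$, so one of them has nonzero level. Theorem~\ref{thm:graver} and \eqref{eqn:coords} then give $\lambda_c=O(D)$. Consequently, the $j$th coordinate of a primitive vector in the basis $v_1,\dots,v_c$ has $O(D/\lambda_j)$ possible values. This proves the first assertion.

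Let $u$ be primitive with $t\ge2$. We claim that there is an index $i$ with
\begin{equation}\label{eqn:nearwall}
|u_i|<\tfrac32\,r\,\|a_i\|_\infty.
\end{equation}
Set $\theta:=\lfloor t/2\rfloor/t\in[\frac13,\frac12]$, and obtain $u'\in L$ from $\theta u$ by rounding each $\theta\xi_j$ to a nearest integer. Then $|u'_i-\theta u_i|\le\frac12r\|a_i\|_\infty$ for all $i$. If \eqref{eqn:nearwall} fails for every $i$, then this error is at most $|u_i|/3$, so $u'_i$ lies between $0$ and $u_i$. The level of $u'$ is strictly between $0$ and $t$, so this contradicts primitivity and proves the claim.

Fix $i$ for which \eqref{eqn:nearwall} can hold, so $a_i\neq0$, and choose $j\le r$ such that the $j$th entry of $a_i$ has largest absolute value. Once the coordinates of $u$ other than $\xi_j$ are fixed, \eqref{eqn:nearwall} leaves at most $3r+1$ values for $\xi_j$. The other coordinates include $t$, so there are $O(D^r/\lambda_c)$ primitive vectors that satisfy \eqref{eqn:nearwall} for this $i$.

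Condition \eqref{eqn:nearwall} depends only on the vector $b_i$. Let $N$ be the number of distinct nonzero Gale vectors. We have $\sum_i\|b_i\|_1=2\sum_j\lambda_j\le2c\lambda_c$. Hence $N\le2c\lambda_c$, and at least half of the $N$ vectors have $\|b_i\|_1\le4c\lambda_c/N$. Therefore
\[
N/2\le(8c\lambda_c/N+1)^c\le(10c\lambda_c/N)^c,
\]
so $N=O(\lambda_c^{c/(c+1)})$. The number of primitive vectors with $|t|\ge2$ is thus $O(D^r\lambda_c^{-1/(c+1)})$. Finally, $\lambda_c\ge D^{1/c}/2$ by \eqref{eqn:bezout}.
\end{proof}

\section{Computing the maximal number of generators}\label{sec:generators}

We now come to the main result.

\begin{theorem}\label{thm:main}
For each $c\ge2$, there are constants $D_0(c)$ and $\varepsilon(c)>0$ with the following property. Let $I_A$ be a homogeneous toric ideal of codimension $c$ and degree $D\ge D_0(c)$, in any number of variables. If
\[
\mu(A)\ge(1-\varepsilon(c))\frac{D^{c-1}}{(c-1)!},
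\]
then $A$ is of scroll type. Moreover, in all cases
\[
\mu(A)\le\binom{D-1}{c-1}+\binom c2,
\]
with equality if and only if $A$ is of scroll type with $h=1$.
\end{theorem}

We postpone the proof and first draw two corollaries.

\begin{cor}\label{cor:max}
For $D\ge D_0(c)$, the largest number of minimal generators of a homogeneous toric ideal of codimension $c$ and degree $D$ is $\binom{D-1}{c-1}+\binom c2$. Every ideal that attains it is generated by $\binom c2$ quadrics and $\binom{D-1}{c-1}$ binomials of degree $D-c+1$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:main} with Example~\ref{ex:extremal} and the proof of Lemma~\ref{lem:scroll}.
\end{proof}

\begin{cor}\label{cor:affine}
If an affine toric variety has codimension $c$ and its projective closure has degree $D\ge D_0(c)$, then its ideal can be generated by $\binom{D-1}{c-1}+\binom c2$ binomials.
\end{cor}

\begin{proof}
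The ideal of the closure is a homogeneous toric ideal of codimension $c$. Dehomogenize a minimal set of binomial generators.
\end{proof}

\begin{remark}
The codimension cannot be omitted from a polynomial bound. For $D\ge3$, Example~\ref{ex:extremal} with $c-1=\lfloor(D-1)/2\rfloor$ is a toric ideal of degree $D$ that contains no linear form and has more than $2^{D-1}/D$ minimal generators.
\end{remark}

The proof of Theorem~\ref{thm:main} takes place on the hyperplane of level one. Keep Notation~\ref{not:basis}, and set
\[
J:=\{i\mid a_i\ne0\}\quad\text{and}\quad f_i(\xi):=a_i\cdot\xi+t_i\quad\text{for }\xi\in\RR^r.
\]
Call $P\subseteq J$ \emph{positively spanning} if the vectors $a_i$ with $i\in P$ generate $\RR^r$ as a cone. The set $J$ is positively spanning, because the $a_i$ span $\RR^r$ and sum to zero. Define
\[
U^\pm:=\bigl\{\xi\in\RR^r\ \big|\ \{i\in J\mid\pm f_i(\xi)>0\}\text{ is positively spanning}\bigr\}.
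\]

A \emph{positive circuit} is a minimal nonempty subset $\kappa\subseteq J$ that supports a relation $\sum_{i\in\kappa}\gamma_ia_i=0$ with all $\gamma_i>0$. This is the only linear relation among these vectors up to scaling, and we take the $\gamma_i$ to be integers with greatest common divisor $1$. The number
\[
\ell_\kappa:=\sum_{i\in\kappa}\gamma_if_i(\xi)=\sum_{i\in\kappa}\gamma_it_i
\]
does not depend on $\xi$. Let $\cK^\pm$ be the set of positive circuits with $\pm\ell_\kappa>0$, and for $\kappa\in\cK^\pm$, set
\[
\Sigma_\kappa:=\{\xi\in\RR^r\mid\pm f_i(\xi)>0\text{ for all }i\in\kappa\}.
\]
Negating the basis of $L$ exchanges the two signs, so we state the next two lemmas for the plus sign only. The symbol $\vol$ denotes Lebesgue measure on $\RR^r$.

\begin{lemma}\label{lem:sum}
There is an inequality $\sum_{\kappa\in\cK^+}\ell_\kappa\le D$.
\end{lemma}

\begin{proof}
Fix a generic $\omega\in\RR^r$ and let $\kappa\in\cK^+$. Since $\sum_{i\in\kappa}\gamma_ib_i=(0,\ell_\kappa)$, the vectors $b_\kappa$ are linearly independent, and $(0,1)$ lies in the relative interior of their cone. As $J$ is positively spanning, there is a set $\rho\subseteq J$ such that $a_\rho$ is a basis of $\RR^r$ modulo the span of $a_\kappa$, and the image of $\omega$ has positive coordinates in this basis.

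Set $\tau:=\kappa\cup\rho$. Then $b_\tau$ is a basis of $L_\RR^*$, and $(\delta\omega,1)$ is interior to its cone for all small $\delta>0$. For $j\in\kappa$, we have
\[
\gamma_j\,|\det b_\tau|=\ell_\kappa\,|\det a_{\tau\smallsetminus j}|.
\]
The signed minors $\pm\det a_{\tau\smallsetminus j}$ are the coefficients of a nonzero integral relation among $a_\tau$, so they form an integer multiple of $\gamma$. Hence $|\det b_\tau|\ge\ell_\kappa$.

The $r+1$ vectors $a_\tau$ have rank $r$, so $\tau$ determines $\kappa$. Now apply Theorem~\ref{thm:degree} to a generic $w$ near $(\delta\omega,1)$, with $\delta$ small enough for every $\kappa$.
\end{proof}

A \emph{spanning family} is a subset $\cF\subseteq\cK^+$ that is minimal with the property that the vectors $a_i$ with $i\in\bigcup_{\kappa\in\cF}\kappa$ span $\RR^r$.

\begin{lemma}\label{lem:volume}
The set $U^+$ is contained in the union of the sets $\Sigma_\cF:=\bigcap_{\kappa\in\cF}\Sigma_\kappa$ over all spanning families $\cF$. For each such family, there are positive integers $(d_\kappa)_{\kappa\in\cF}$ with sum $r$, depending only on $\cF$ and the $a_i$, such that
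\begin{equation}\label{eqn:term}
\vol(\Sigma_\cF)\le\prod_{\kappa\in\cF}\frac{\ell_\kappa^{\,d_\kappa}}{d_\kappa!}.
\end{equation}
In particular, $\vol(U^+)\le D^r/r!$.
\end{lemma}

\begin{proof}
A positively spanning set is a union of positive circuits. If $\xi\in U^+$, then every positive circuit contained in $\{i\mid f_i(\xi)>0\}$ belongs to $\cK^+$. Choosing a spanning family among these circuits proves the first statement.

Order a spanning family $\cF$, and let $d_\kappa$ be the increase in rank when $a_\kappa$ is added to the vectors of the preceding circuits. By minimality, $d_\kappa\ge1$. Choose subsets $B_\kappa\subseteq\kappa$ of size $d_\kappa$ whose union $B$ indexes a basis of $\RR^r$. The affine map $\xi\mapsto(f_i(\xi))_{i\in B}$ has nonzero integral determinant. On $\Sigma_\cF$, its coordinates are positive, and $\sum_{i\in B_\kappa}f_i\le\ell_\kappa$ for every $\kappa\in\cF$. This gives \eqref{eqn:term}.

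The right side of \eqref{eqn:term} is a term in the multinomial expansion of
\begin{equation}\label{eqn:multinomial}
\frac1{r!}\Bigl(\sum_{\kappa\in\cK^+}\ell_\kappa\Bigr)^r.
\end{equation}
Its exponent vector has support $\cF$, so different families give different terms. The last statement now follows from Lemma~\ref{lem:sum}.
\end{proof}

The link between these volumes and $\mu(A)$ is the following.

\begin{lemma}\label{lem:deep}
Fix $J$ and the vectors $(a_i)_{i\in J}$. Among the matrices $A$ with these data,
\[
\mu(A)\le\vol(U^+\cap U^-)+O(D^{r-\eta}),
\]
where the implied constant may depend on the fixed data.
\end{lemma}

\begin{proof}
The lattice $L_0:=\ZZ v_1+\dots+\ZZ v_r$ is supported on $J$ and is determined by the fixed data. For each $N\subseteq J$ that is not positively spanning, fix a nonzero vector $v(N)\in L_0$ whose coordinates indexed by $N$ are nonnegative. Let $K$ bound the absolute values of the entries of these vectors, as well as all the numbers $\|a_i\|_1$. Call $u\in L$ \emph{deep} if $|u_i|>K$ for all $i\in J$.

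Choose a minimal generating set of $I_A$ inside a reduced Gr\"obner basis. By Theorem~\ref{thm:graver}, each of its elements is $\pm(x^{u^+}-x^{u^-})$ for a primitive $u$ of level $t\ge0$. Those of level zero are primitive in $L_0$, so their number is bounded. By Proposition~\ref{prop:count}, there are $O(D^{r-\eta})$ with $t\ge2$. Since $\|\xi\|_\infty=O(D)$, there are $O(D^{r-1})$ of level one that are not deep.

Let $u$ be a deep generator of level one, so that $u_i=f_i(\xi)$. Split $J=P\sqcup N$ according to whether $u_i$ is positive or negative. Suppose that $N$ is not positively spanning, and set $v:=v(N)$. Then $v^-$ is nonzero and supported on $P$.

If $v$ vanishes on $N$, then $x^{v^+}$ and $x^{v^-}$ are both proper divisors of $x^{u^+}$, and one of them lies in the initial ideal. This is impossible for a monomial that appears in a reduced Gr\"obner basis. If $v$ does not vanish on $N$, then $u^++v\in\NN^n$, and $x^{u^++v}$ shares a variable with each of $x^{u^+}$ and $x^{u^-}$. In this case,
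\[
x^{u^+}-x^{u^-}=(x^{u^+}-x^{u^++v})+(x^{u^++v}-x^{u^-})\in\mm I_A,
\]
contrary to minimality.

Hence $N$ is positively spanning, and the same argument for $-u$ applies to $P$. By the choice of $K$, no $f_i$ with $i\in J$ changes sign on the cube $\xi+[0,1)^r$. The deep generators of level one therefore give disjoint unit cubes in $U^+\cap U^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The right side of \eqref{eqn:main} is $(1+o(1))D^r/r!$. Thus the second assertion follows from the first and Lemma~\ref{lem:scroll}, after increasing $D_0(c)$.

Suppose that the first assertion fails. Then there is a sequence of matrices of codimension $c$, none of scroll type, with
\[
D\to\infty\quad\text{and}\quad\mu(A)\ge(1-o(1))D^r/r!.
\]
By Proposition~\ref{prop:count}, the product $\lambda_1\cdots\lambda_r$ is bounded, and hence so is $\sum_i\|a_i\|_1=2(\lambda_1+\dots+\lambda_r)$. Permuting coordinates and passing to a subsequence, we may assume that $J$, the $a_i$, and the sets $\cK^\pm$ are fixed. By Lemma~\ref{lem:sum}, we may also assume that $\ell_\kappa/D$ has a limit $\pi_\kappa$ for each positive circuit $\kappa$. Lemma~\ref{lem:deep} gives
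\begin{equation}\label{eqn:large}
\vol(U^+\cap U^-)\ge(1-o(1))D^r/r!.
\end{equation}

We first show that a single circuit $\kappa\in\cK^+$ of size $c$ accounts for almost all of $U^+$, in the sense that
\begin{equation}\label{eqn:single}
\pi_\kappa=1\quad\text{and}\quad\vol(U^+\smallsetminus\Sigma_\kappa)=o(D^r).
\end{equation}
If $r=1$, then $U^+$ is the intersection of the largest half-line $\{f_i>0\}$ with $a_i>0$ and the largest one with $a_i<0$. Thus $U^+=\Sigma_\kappa$ for a circuit $\kappa$ of size two, which we may assume to be fixed. The length of this interval is at most $\ell_\kappa$, so \eqref{eqn:single} follows from \eqref{eqn:large}.

Now let $r\ge2$. Divide \eqref{eqn:multinomial} by $D^r$ and pass to the limit. By \eqref{eqn:large} and Lemmas~\ref{lem:sum} and~\ref{lem:volume}, we have $\sum_{\kappa\in\cK^+}\pi_\kappa=1$, and every term of the expansion that does not come from a spanning family has limit zero. Choose $\kappa\in\cK^+$ with $\pi_\kappa>0$. The term $\pi_\kappa^r/r!$ is nonzero, so $\{\kappa\}$ is a spanning family and $\kappa$ has $c$ elements. By minimality, no other spanning family contains $\kappa$. Hence $\pi_\kappa^{r-1}\pi_{\kappa_1}=0$ for every other $\kappa_1\in\cK^+$. Together with \eqref{eqn:term}, this proves \eqref{eqn:single}.

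For every $r$, \eqref{eqn:single} and Lemma~\ref{lem:sum} imply that
\begin{equation}\label{eqn:others}
\ell_{\kappa_1}\le o(D)\quad\text{for each positive circuit }\kappa_1\ne\kappa.
\end{equation}
For each $j\in\kappa$, the simplex $\Sigma_\kappa$ has volume
\[
\frac{\ell_\kappa^{\,r}}{r!\,|\det a_{\kappa\smallsetminus j}|\prod_{i\in\kappa\smallsetminus j}\gamma_i}.
\]
Comparing with \eqref{eqn:large} and \eqref{eqn:single}, we see that all $\gamma_i$ equal $1$, and that any $r$ of the vectors $a_\kappa$ form a basis of $\ZZ^r$.

The same reasoning for $U^-$ yields $\kappa'\in\cK^-$ of size $c$, with $\pi_{\kappa'}=-1$ and $\sum_{j\in\kappa'}a_j=0$, such that
\begin{equation}\label{eqn:overlap}
\vol(\Sigma_\kappa\cap\Sigma_{\kappa'})\ge(1-o(1))D^r/r!.
\end{equation}
In particular, the two simplices meet, so $\kappa\cap\kappa'=\varnothing$.

We next determine all the $a_j$. For $j\in J\smallsetminus\kappa$, write
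\[
-a_j=\sum_{i\in\kappa}m_{ji}a_i\quad\text{with } m_{ji}\in\NN\text{ and }\min_im_{ji}=0.
\]
This is the relation of a positive circuit $\kappa(j)\ne\kappa$, and
\begin{equation}\label{eqn:fj}
f_j=\ell_{\kappa(j)}-\sum_{i\in\kappa}m_{ji}f_i.
\end{equation}
By \eqref{eqn:others}, $f_j\le o(D)$ on $\Sigma_\kappa$. Symmetrically, if $j\in J\smallsetminus\kappa'$, then $f_j\ge-o(D)$ on $\Sigma_{\kappa'}$. An index $j\in J$ outside $\kappa\cup\kappa'$ would therefore confine $\Sigma_\kappa\cap\Sigma_{\kappa'}$ to a slab of width $o(D)$. This set has diameter $O(D)$, so that would contradict \eqref{eqn:overlap}. Hence $J=\kappa\sqcup\kappa'$.

Since $\sum_{j\in\kappa'}a_j=0$, the column sums of the $c\times c$ matrix $(m_{ji})$ have a common value $\nu\geq1$. Summing \eqref{eqn:fj} over $j\in\kappa'$ gives
\[
\nu\,\ell_\kappa=-\ell_{\kappa'}+\sum_{j\in\kappa'}\ell_{\kappa(j)}\le D+o(D),
\]
so $\nu=1$. No row of $(m_{ji})$ vanishes, because $a_j\ne0$. It is thus a permutation matrix, and the vectors $a_{\kappa'}$ are the negatives of the vectors $a_\kappa$.

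It follows that, after ordering the coordinates accordingly, $\ZZ v_1+\dots+\ZZ v_r$ is the lattice $L_0$ in \eqref{eqn:scroll}. By \eqref{eqn:fj}, the closure of $\Sigma_\kappa\cap\Sigma_{\kappa'}$ is defined by integral lower bounds on the $f_i$ with $i\in\kappa$. It is nonempty, so its vertices lie in $\ZZ^r$. Any vertex gives a vector $v\in L$ of level one that is nonnegative on $\kappa$ and nonpositive on $\kappa'$. Then $L=L_0\oplus\ZZ v$, so $A$ is of scroll type. This contradiction completes the proof.
\end{proof}

When $D=c+1$, the right side of \eqref{eqn:main} is $\binom{c+1}2$, which is the number of quadrics that define a variety of minimal degree. The bound is therefore correct at both ends of the range of degrees, which suggests the following.

\begin{conjecture}
The inequality \eqref{eqn:main} holds for every homogeneous toric ideal that contains no linear form.
\end{conjecture}

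\section{The growth of higher syzygies}\label{sec:syzygies}

Let $\theta_c$ be the infimum of the real numbers $\theta$ such that $\sum_i\beta_i(A)=O(D^\theta)$ among all homogeneous toric ideals of codimension $c$. One might expect from Theorem~\ref{thm:main} that $\theta_c=c-1$. In this section, we show that the exponent is much larger.

\begin{theorem}\label{thm:syzygies}
Fix $c\ge2$ and $i\ge1$.
\begin{enumerate}
\item Every homogeneous toric ideal of codimension $c$ satisfies $\beta_i(A)=O(D^{(c-1)i})$.
\item If $1\le k<c$ and $i<2^k$, then there are $\varepsilon>0$ and homogeneous toric ideals of codimension $c$ and arbitrarily large degree such that $\beta_i(A)\ge\varepsilon D^{(c-k)i/k}$.
\end{enumerate}
The constants depend only on $c$.
\end{theorem}

\begin{cor}
For all $c\ge2$,
\[
\frac{2^{c-1}-1}{c-1}\le\theta_c\le(c-1)(2^c-1).
\]
Moreover, $\theta_c>c-1$ for all $c\ge5$.
\end{cor}

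\begin{proof}
The upper bound follows from Theorems~\ref{thm:pd} and~\ref{thm:syzygies}. For the lower bounds, take $(k,i)=(c-1,2^{c-1}-1)$ and $(k,i)=(2,3)$, respectively.
\end{proof}

The syzygies that we construct belong to the algebraic Scarf complex of Peeva and Sturmfels \cite{PSgeneric}. We verify them directly with Theorem~\ref{thm:betti}.

\begin{proof}[Proof of Theorem~\ref{thm:syzygies}]
By Theorem~\ref{thm:graver} and Proposition~\ref{prop:count}, an initial ideal of $I_A$ has $g=O(D^{c-1})$ generators. Betti numbers do not decrease on passing to an initial ideal, so the Taylor resolution gives $\beta_i(A)\le\binom gi$. With Theorem~\ref{thm:pd}, this proves (1).

For (2), set $s:=c-k$. Let $e_1,\dots,e_s$ be the standard basis of $\ZZ^s$, and set $e_0:=-(e_1+\dots+e_s)$. For $\delta\in\{0,1\}^k$, write $\widehat\delta:=2\delta-(1,\dots,1)$. Given a positive integer $M$, consider the following functionals of $(\xi,\zeta)\in\ZZ^s\times\ZZ^k$:
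\[
b_{\delta,j}(\xi,\zeta):=e_j\cdot\xi+M\,\widehat\delta\cdot\zeta\quad(\delta\in\{0,1\}^k,\ 0\le j\le s),
\qquad\text{and}\qquad\pm\zeta_1,\dots,\pm\zeta_k.
\]
They generate the dual lattice and sum to zero. Hence they identify $\ZZ^c$ with the lattice $L$ of a homogeneous toric ideal, of which they are the Gale vectors. Applying \eqref{eqn:bezout} to the standard basis gives $D=O(M^k)$.

Fix $\Omega\subseteq\{0,1\}^k$ of size $i+1$ with $0\in\Omega$. For each $\delta\in\Omega$, choose $\xi_\delta\in\ZZ^s$ with $\|\xi_\delta\|_1<M/2$, taking $\xi_0=0$. Set
\[
W:=\{(\xi_\delta,\delta)\mid\delta\in\Omega\}\subseteq L.
\]
Let $\rho\in\NN^n$ be the coordinatewise maximum of $W\subseteq\ZZ^n$, and set $\alpha:=A\rho$. For distinct $\delta,\delta'\in\{0,1\}^k$, we have $\widehat\delta\cdot\delta'\le\widehat\delta\cdot\delta-1$. Thus, when $\delta\in\Omega$, the functional $b_{\delta,j}$ attains its maximum on $W$ only at $(\xi_\delta,\delta)$. When $\delta\notin\Omega$, that maximum is less than $M\widehat\delta\cdot\delta$.

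The monomials of degree $\alpha$ are the $x^{\rho-v}$ with $v\in L$ and $v\le\rho$. We claim that these $v$ are exactly the elements of $W$. If $v=(\xi,\zeta)\le\rho$, then the functionals $\pm\zeta_l$ force $\zeta=\delta$ for some $\delta\in\{0,1\}^k$. If $\delta\notin\Omega$, then the functionals $b_{\delta,j}$ give $e_j\cdot\xi<0$ for all $j$, which is impossible because $\sum_je_j=0$. So $\delta\in\Omega$ and $e_j\cdot\xi\le e_j\cdot\xi_\delta$ for all $j$. This forces $\xi=\xi_\delta$ and proves the claim.

Consequently, $\Delta_\alpha$ is the union of the $i+1$ simplices $\supp(\rho-v)$ with $v\in W$. They have no common vertex, since each coordinate of $\rho$ is attained on $W$. Any proper subfamily has a common vertex, since each element of $W$ is the only one that maximizes some coordinate. By the nerve theorem, $\Delta_\alpha$ is homotopy equivalent to a sphere of dimension $i-1$. By Theorem~\ref{thm:betti}, the degree $\alpha$ contributes to $\beta_i(A)$.

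The monomials of degree $\alpha$ determine $W$ up to translation. As $\Omega$ is fixed and $\xi_0=0$, they determine every $\xi_\delta$. There are at least a constant times $M^{si}$ choices for these vectors, so $\beta_i(A)\ge\varepsilon D^{si/k}$ for some $\varepsilon>0$ depending only on $c$. Finally, $\beta_i(A)\to\infty$ as $M\to\infty$, so $D\to\infty$ by (1).
\end{proof}

\end{document}
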